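\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\begin{document}

\title{\textbf{Grothendieck rings of Artin $n$-stacks\\ with arbitrary homotopy groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en identified the Grothendieck ring of special Artin $n$-stacks, those with affine $\pi_1$ and unipotent higher homotopy groups, with a localization of the Grothendieck ring of varieties. We remove both conditions on the homotopy groups, after extending his relation for $K(\Ga,n)$-fibrations to the other Eilenberg--MacLane fibrations. Stacks with affine homotopy groups give the same localization modulo one family of relations: a torsor under a torus has the class of the torus. To obtain all Artin stacks one also divides by abelian schemes. We show that neither a quotient nor denominators varying in families can be avoided. For special stacks we prove the theorem without identifying universally homeomorphic varieties, and we confirm To\"en's expectation that all Zariski locally trivial fibrations are multiplicative. As applications, we extend the motivic Euler characteristic to stacks with affine homotopy groups and the Hodge series to all Artin $n$-stacks of finite type.
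\end{abstract}

\tableofcontents

\section{Introduction}

An additive invariant of varieties over a noetherian ring $k$ is a ring morphism out of the Grothendieck ring $K_0(\VV(k))$, defined by the scissor relation $[X]=[Z]+[X-Z]$. In \cite{T}, To\"en asked which of these invariants extend to Artin $n$-stacks. He treated the \emph{special} stacks, whose groups $\pi_1$ are affine and whose groups $\pi_i$ are unipotent for $i>1$. Put $\LL=[\mathbb{A}^1]$, and let $\Sigma$ be the multiplicative set generated by $\LL$ and the $\LL^i-1$, $i>0$. His main theorem \cite[Thm.~3.10]{T} is an isomorphism
$$\Sigma^{-1}K(\VV(k))\simeq K(\mathcal{CH}^{sp}(k)).$$
Both of his rings identify the source and target of a \emph{g-equivalence}, that is, of a morphism which is an equivalence on points with values in algebraically closed fields. His ring of stacks also has the relation $[F]=[F'][F_0]$ for each Zariski locally trivial fibration $F\to F'$ whose fibre $F_0$ is an affine scheme or a $K(\Ga,n)$. For $1$-stacks with affine stabilizers over a field, Ekedahl \cite[Thm.~1.2]{E} proved the theorem without g-equivalences; see also \cite{BD,J}, and \cite{Be} for a relative version. These results do not apply to $K(\Gm,2)$, to $K(\ZZ/2,2)$ over $\CC$, or to the stack of curves of genus one.

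Here we treat all Artin $n$-stacks strongly of finite presentation. We define rings $\KK^{sp}(k)$, $\KK^{af}(k)$ and $\KK^{tf}(k)$, generated respectively by the special stacks, the stacks with affine homotopy groups, and all stacks (Def.~\ref{dK}). Besides the scissor relation, we ask that a torsor have the same class as the trivial torsor when its group is $GL_r$, $\Ga$, or $K(H,n)$ with $n\geq 1$. The commutative group $H$ may vary over the base, and is respectively unipotent, affine or arbitrary. In $\KK^{tf}(k)$ we ask the same for tori and abelian schemes. A subscript $g$ means that g-equivalences are imposed as well.

\begin{thm}\label{ti}
Let $k$ be a noetherian ring. There are natural ring isomorphisms
\begin{enumerate}
\item $\Sigma^{-1}K_0(\VV(k))\simeq \KK^{sp}(k)$;
\item $\Sigma^{-1}\big(K_0(\VV(k))/I\big)\simeq \KK^{af}(k)$, where $I$ is spanned by the differences $[P]-[T]$, with $T$ a torus over a variety and $P$ a $T$-torsor;
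\item $\Sigma^{-1}K_0^{ab}(\VV(k))\simeq \KK^{tf}(k)$, where $K_0^{ab}(\VV(k))$ is the ring of formal quotients $[X;A]$ of a variety $X$ by an abelian scheme $A\to X$ (Def.~\ref{dM}).
\end{enumerate}
The same holds when g-equivalences are imposed on both sides.
\end{thm}

Thus an additive invariant which inverts $\Sigma$ extends to $\KK^{af}(k)$ if and only if it does not distinguish a torus from its torsors, and the extension is then unique. The next statement shows that our short list of relations implies many more.

\begin{thm}\label{tmult}
\begin{enumerate}
\item In each of the three rings, $[F]=[F'][F_0]$ for every Zariski locally trivial fibration $F\to F'$ with fibre $F_0$, the three stacks being of the type considered. Moreover $\KK^{sp}_g(k)=K(\mathcal{CH}^{sp}(k))$.
\item In $\KK^{af}_g(k)$ and $\KK^{tf}_g(k)$, every torsor under a connected group stack has the class of the trivial torsor.
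\end{enumerate}
\end{thm}

By part (1), To\"en's ring of special stacks is unchanged if arbitrary special fibres $F_0$ are allowed in its definition, as he suggested in the introduction of \cite{T}. It also shows that Theorem \ref{ti}(1) refines his theorem. The refinement concerns positive and mixed characteristic. Assuming a weak form of resolution of singularities, universally homeomorphic varieties in characteristic $p$ can indeed have different classes \cite{ASS}. By part (2), $\KK^{tf}_g(k)$ is the largest quotient of To\"en's ring $K(\mathcal{CH}^{tf}(k))$ of all stacks in which torsors under connected group stacks have the class of the trivial torsor.

One would prefer to keep a plain localization of $K_0(\VV(k))$ on the left in (2) and (3). This is impossible, even with much weaker relations.

\begin{thm}\label{topt}
\begin{enumerate}
\item Let $k=\CC$ and fix $n\geq 1$. Let $\chi$ be a ring morphism out of the Grothendieck ring of stacks with affine homotopy groups, defined by To\"en's relations. Suppose that $\chi(P)=\chi(F)\chi(K(\ZZ/2,n))$ for every $K(\ZZ/2,n)$-torsor $P\to F$. Then $\chi$ is not injective on $\Sigma^{-1}K_0(\VV(\CC))$.
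\item Let $k=\FF_p$ with $p\geq 5$. Neither in $K(\mathcal{CH}^{tf}(k))$ nor in $\KK^{tf}(k)$ is the class of the stack of genus one curves of the form $a/b$, with $a,b$ coming from $K_0(\VV(k))$ and $b$ invertible.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{ti} starts from To\"en's stratification by total gerbes. The main geometric step is that every stack can be reached from a variety by a tower of stratifications and of torsors under groups whose classes are invertible (Prop.~\ref{pcover}). Such towers replace the presentations $[X/GL_r]$ used in \cite{T,BD,J,E}. Torsor relations for connected groups defined over the ground field were considered in \cite{BD,E}. Here it is essential to let the groups vary, and we work with relative Grothendieck rings as in \cite{Be}.

We do not compute the ring $K(\mathcal{CH}^{tf}(k))$ itself. With To\"en's relations alone, the class of $K(\Gm,2)$ already fails to come from varieties (see \S\ref{sopt}), so some further relation is needed to go beyond special stacks.

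\bigskip

\noindent\textbf{Conventions and notation:} The ring $k$ is commutative and noetherian. A \emph{stack} is an Artin $n$-stack, for some $n$, strongly of finite presentation over $k$ in the sense of \cite[\S 2.1]{T}. The topology is fppf, and fibre products are homotopy fibre products. A \emph{variety} is an algebraic space of finite presentation over $k$. Varieties are stratified by affine schemes, so using schemes would give the same Grothendieck rings. A \emph{stratification} of $F$ is a morphism $\coprod F_\alpha\to F$ given by a finite partition into locally closed substacks; $F_{red}\to F$ is an example. To \emph{shrink} is to pass to a non-empty open subset. Pullbacks of a group are usually denoted by the same letter.

\section{Preliminaries on Artin $n$-stacks}

\subsection{Definitions and homotopy sheaves}

At a field-valued point $x$ of a stack $F$, the sheaves $\pi_i(F,x)$ are algebraic groups \cite[Cor.~2.9]{T}. We say that $F$ has \emph{type $sp$} if it is special and \emph{type $af$} if all these groups are affine. Every stack has \emph{type $tf$}. The symbol $*$ denotes one of the three types. By the long exact homotopy sequence, each type is stable under fibre products.

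A \emph{band} on $F$ is a sheaf of abelian groups $H$ over $F$ such that $H\to F$ is representable by algebraic spaces, flat and of finite presentation. It has type $sp$, $af$ or $tf$ if its fibres are respectively unipotent, affine or arbitrary. We write $K(H,n)\to F$ for the relative Eilenberg--MacLane stack, and $BH=K(H,1)$. Torsors under $K(H,n)$ are classified by $\HH^{n+1}(F,H)$. They are stacks of type $*$ if $F$ and $H$ have type $*$. Put $\tau F=\tau_{\leq 1}F$. We use the following standard facts; for the first two see \cite[\S\S 7.2.1--7.2.2]{L}.

\begin{itemize}
\item For $n\geq 1$, a $K(H,n)$-torsor is the same as an $n$-gerbe banded by $H$.
\item Pullback of sheaves of sets is an equivalence along $F\to\tau F$, and is fully faithful along a morphism whose relative $\pi_0$ is trivial.
\item If $H'\subset H$ are bands, so is $H''=H/H'$, by Artin's theorem on flat quotients. A $K(H,n)$-torsor $P\to F$ factors as a $K(H',n)$-torsor $P\to P''$ followed by a $K(H'',n)$-torsor $P''\to F$.
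\end{itemize}

Call $F$ \emph{uniform} if $\tau F$ is a stack in our sense and the sheaves $\pi_iF$, $i\geq 2$, are bands on $\tau F$. In that case $\tau_{\leq i}F\to\tau_{\leq i-1}F$ is a $K(\pi_iF,i)$-torsor for $i\geq 2$. The locally closed substacks of $F$ are then the pullbacks of those of $\tau F$, and they are again uniform.

From \cite[Cor.~2.8 and proof of Prop.~2.6]{T} we take the following result. Every stack has a stratification by \emph{total gerbes}. These are the stacks $F$ for which $\pi_0F$ is a variety, $F\to\pi_0F$ is flat, and all $\pi_iF$, $i\geq 1$, are flat group spaces over $F$. Total gerbes are uniform.

\subsection{Gerbes}

A band is \emph{split} if it is an iterated extension of copies of $\Ga$. It is \emph{pure} if its fibres are all unipotent, or all of multiplicative type, or all abelian varieties.

\begin{df}\label{del}
The \emph{elementary groups} of type $sp$ over a stack are the groups $GL_r$ and the split bands. For type $af$ we add the tori. For type $tf$ we add the tori and the abelian schemes.
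\end{df}

\begin{lem}\label{lres}
Let $H$ be a band of type $*$ on an integral scheme $X$ of finite type over $k$. The following hold after shrinking $X$.
\begin{enumerate}
\item $H$ has a finite filtration by bands whose quotients are pure and of type $*$.
\item Suppose that $H$ is pure, and let $P\to X$ be a given $K(H,n)$-torsor, $n\geq 1$. There is an exact sequence of bands $0\to H\to G\to G'\to 0$, with $G$ and $G'$ elementary of type $*$, and there is a $K(G,n-1)$-torsor $Q\to P$ such that $Q\to X$ is a $K(G',n-1)$-torsor.
\end{enumerate}
\end{lem}

\begin{pf}
We work over the function field $E$ and spread out. A connected algebraic group is an extension of an abelian variety by an affine group \cite[9.2, Thm.~1]{BLR}. A commutative affine group, in particular a finite one, is an extension of a unipotent group by a group of multiplicative type \cite[IV.3.1.1]{DG}. This gives the filtration over $E$.

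Next, a pure group over $E$ embeds in a commutative elementary group $G_0$ of the same type. An abelian variety is already elementary. A group of multiplicative type embeds in a torus, because its character module is a quotient of a Galois lattice. A commutative unipotent group is split in characteristic zero. In characteristic $p$ it embeds, over a finite extension of $E$, in a product of truncated Witt groups \cite[V.1.2.5]{DG}, and we take for $G_0$ the Weil restriction of this product. It is split, since Weil restriction preserves exact sequences of smooth affine groups and sends $\Ga$ to a power of $\Ga$. These embeddings spread out, hence so does purity. This proves (1).

For (2), consider the image of the class of $P$ in $\HH^{n+1}(E,G_0)$. As $G_0$ is smooth, this is a Galois cohomology class, so it dies over a finite separable extension $E'$. Put $G=R_{E'/E}(G_{0,E'})$ and $G'=G/H$. These two groups are both split, both tori, or both abelian varieties. By Shapiro's lemma the class dies in $\HH^{n+1}(E,G)$. Since \'etale cohomology commutes with the limit, it dies in $\HH^{n+1}(X,G)$ after shrinking. It is therefore the boundary of the class of a $K(G',n-1)$-torsor $Q$. The fibre sequence of group stacks
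$$K(G,n-1)\to K(G',n-1)\to K(H,n)$$
then identifies $P$ with the quotient of $Q$ by $K(G,n-1)$.
\end{pf}

\subsection{Covers by varieties}

\begin{df}\label{dcover}
The \emph{covers} of type $*$ form the smallest class of morphisms which is stable under composition and finite disjoint unions and contains the stratifications, the torsors under elementary groups of type $*$, and the $K(H,n)$-torsors with $n\geq 1$ and $H$ of type $*$. A cover is \emph{strict} if it is built without the last kind of morphism.
\end{df}

Covers and strict covers are stable under base change, and strict covers are representable by algebraic spaces.

\begin{prop}\label{pcover}
Every stack $F$ of type $*$ has a cover $X\to F$ of type $*$ with $X$ a variety. If $F$ is a $1$-stack, the cover can be taken strict. If moreover $F$ has affine stabilizers, only stratifications and $GL_r$-torsors are needed.
\end{prop}

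\begin{pf}
Say that $F$ is \emph{covered} if it has such a cover. By base change, a stack over a covered stack is covered as soon as its pullback to the covering variety is. By noetherian induction we may always reduce and shrink the base.

\emph{Step 1: a $K(H,n)$-torsor $P$ over a covered stack is covered.} We may assume that the base is a variety, which settles the case $n=0$. Let $n\geq 1$ and assume the result for $n-1$. If $H$ is pure, Lemma \ref{lres}(2) gives a cover $Q\to P$, and $Q$ is covered by induction. This proves the result for pure bands over every covered base. For general $H$, Lemma \ref{lres}(1) writes $P$ as a tower of torsors with pure bands, and the result follows. If $n=1$ and the base is a variety, all the covers used are strict.

\emph{Step 2: $1$-stacks.} We adapt the argument of \cite[\S 3.4]{T}; see also \cite[Prop.~3.5.9]{K}. We may assume that $F$ is a gerbe over an integral scheme with function field $E$. Over a finite extension $E'$ it becomes $BG$. The kernel $N$ of $G\to\Spec\mathcal{O}(G)$ is commutative and $G/N$ is affine \cite[III.3.8]{DG}. A faithful representation of $G/N$ defines a vector bundle $V$ on $F_{E'}$.

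The projection $p:F_{E'}\to F_E$ is finite and flat. So $p_*V$ is a vector bundle and $p^*p_*V\to V$ is surjective. Hence the stabilizers of the frame bundle of $p_*V$ are locally subgroups of $N$. After spreading out and shrinking, we get a $GL_r$-torsor $P\to F$ whose inertia is commutative, and trivial if $G$ is affine. In the affine case $P$ is a variety. Otherwise $*=tf$, and we stratify $P$ by gerbes. Each stratum is a $K(H,1)$-torsor over a variety, and Step 1 applies.

\emph{Step 3.} A uniform stack $F$ is covered, by Step 2 for $\tau F$ and Step 1 along the Postnikov tower. Every stack is stratified by uniform ones.
\end{pf}

\section{Grothendieck rings}

\subsection{Grothendieck rings of stacks and of varieties}

\begin{df}\label{dK}
Let $S$ be a stack of type $*$. The group $\KK^*(S)$ is generated by the equivalence classes of stacks of type $*$ over $S$, with the following relations for each such stack $F$.
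\begin{enumerate}
\item[(R1)] $[F]=[Z]+[F-Z]$ for a closed substack $Z\subset F$.
\item[(R2)] $[P]=[F\times G]$ for a torsor $P\to F$ under $G=GL_r$ or $G=\Ga$.
\item[(R3)] $[P]=[K(H,n)]$ for a $K(H,n)$-torsor $P\to F$, where $n\geq 1$ and $H$ is a band of type $*$ on $F$.
\item[(R4)] Only for $*=tf$: $[P]=[G]$ for a torsor $P\to F$ under a torus or an abelian scheme $G\to F$.
\end{enumerate}
\end{df}

\begin{df}\label{dM}
Let $S$ be a variety. The group $K_0^{ab}(\VV(S))$ is generated by the isomorphism classes $[X;A]$, where $X$ is a variety over $S$ and $A$ is an abelian scheme over $X$, with the relations
$$[X;A]=[Z;A]+[X-Z;A],\qquad [P;A]=[T;A],\qquad [Q;A\times A']=[X;A].$$
Here $Z\subset X$ is closed, $P$ is a torsor under a torus $T\to X$, and $Q$ is a torsor under an abelian scheme $A'\to X$. The product is $[X;A][Y;A']=[X\times_SY;A\times A']$, and we write $[X]=[X;0]$.

We put $\MM^{tf}(S)=\Sigma^{-1}K_0^{ab}(\VV(S))$. Allowing only the zero abelian scheme defines $\MM^{af}(S)$. Omitting the second relation as well defines $\MM^{sp}(S)$.
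\end{df}

The three rings $\MM^*(k)$ are the left-hand sides in Theorem \ref{ti}. The group $\KK^*(S)$ is a ring under $\times_S$. In both theories a morphism $f$ of bases gives a ring morphism $f^*$ by pullback and an additive map $f_!$ by composition. These satisfy base change and the projection formula. We write $\int_S$ for the direct image to $\Spec k$.

A stratification of $S$ decomposes each ring as the product of the rings of the strata. So, by noetherian induction, in proving an identity or the invertibility of a class over all varieties, we may assume that the base is an integral scheme and shrink it.

\begin{lem}\label{lel}
Let $G$ be an elementary group of type $*$ over $S$, and $P$ a $G$-torsor. Then $[P]=[G]$, and this class is invertible, both in $\KK^*(S)$ and, for a variety $S$, in $\MM^*(S)$. In $\KK^*(S)$ we also have $[K(H,n)][K(H,n+1)]=1$ for every band $H$ of type $*$ and every $n\geq 1$.
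\end{lem}

\begin{pf}
We begin with $\MM^*$. Torsors under $GL_r$ and under split bands are generically trivial, and the classes of these groups are $\prod_{i<r}(\LL^r-\LL^i)$ and powers of $\LL$. For a torus $T$ the equality is a defining relation. After shrinking, $T$ embeds in some $GL_r$, and $[GL_r]=[T][GL_r/T]$ shows that $[T]$ is invertible. For an abelian scheme $A$ we have $[P][S;A]=[P;A]=1$ for every $A$-torsor $P$.

In $\KK^*$, suppose that the equality $[P]=[G]$ is known over all bases. Applying it to the torsor $S\to BG$ gives $[G][BG]=1$. The same argument proves the last assertion of the lemma. A torsor under a split band is a tower of $\Ga$-torsors. So the only remaining case is the equality $[P]=[T]$ for a torus $T$ when $*=af$.

We may assume that $S$ is uniform. Then $T$ and $P$ come from $\tau S$, so we may assume that $S$ is a $1$-stack with affine stabilizers. Pullback along a $GL_r$-torsor $f$ is injective, because $f_!f^*$ is multiplication by $[GL_r]$. By Proposition \ref{pcover} we may thus assume that $S$ is a variety. By Hilbert 90, this settles the case of quasi-trivial tori over any base.

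In general, after shrinking $S$, the norm from a splitting cover gives a surjection $R\to T$ with $R$ quasi-trivial. Let $N$ be its kernel. The quotient stack $P/R$ is a $BN$-torsor over $S$, and $P\to P/R$ is an $R$-torsor. By (R3) we get $[P]=[R][BN]$, which does not depend on $P$.
\end{pf}

Let $u:F'\to F$ be a cover, given with a decomposition as in Definition \ref{dcover}. We define its \emph{weight} $w_u\in\KK^*(F')$. It is $1$ for a stratification, and $u^*[G]^{-1}$ for a torsor under $G$, where $G$ is elementary or a $K(H,n)$. We set $w_{u\circ v}=w_v\cdot v^*w_u$, and treat disjoint unions summand by summand. Weights commute with base change. Lemma \ref{lel} and the projection formula give, by induction,
\begin{equation}\label{eweight}
u_!w_u=1.
\end{equation}

\begin{cor}\label{cdesc}
For every stack $F$ of type $*$ there is a morphism $u:X\to F$ from a variety such that $u^*:\KK^*(F)\to\KK^*(X)$ is injective and reflects invertibility.
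\end{cor}

\begin{pf}
Take a cover. By (\ref{eweight}), $a=u_!(w_u\,u^*a)$ for all $a$. If $b\,u^*a=1$, then $a\,u_!(w_ub)=1$.
\end{pf}

By Lemma \ref{lel}, $\Sigma$ is invertible in $\KK^*$, and sending $[X;A]$ to the class of the stack $BA\to X$ respects the relations of Definition \ref{dM}. We obtain ring morphisms $j:\MM^*(S)\to\KK^*(S)$, compatible with $f^*$ and $f_!$.

\begin{thm}\label{t1}
For each of the three types, $j:\MM^*(k)\to\KK^*(k)$ is an isomorphism.
\end{thm}

Since $k$ is an arbitrary noetherian ring, the same follows over every variety $S$, by stratifying it into affine schemes.

\subsection{Proof of Theorem \ref{t1}}

We fix the type and drop it from the notation. For a $1$-stack $S$, let $\KK_1(S)$ be the ring generated by the $1$-stacks over $S$, with the scissor relation and the relation $[P]=[G]$ for torsors under elementary groups over any such $1$-stack. No relation for gerbes is imposed. As before, $[G][BG]=1$. Hence strict covers have weights in $\KK_1$, and (\ref{eweight}) and Corollary \ref{cdesc} hold for $\KK_1$. By Lemma \ref{lel}, $j$ factors as
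$$\MM(k)\stackrel{j_1}{\longrightarrow}\KK_1(k)\stackrel{\iota}{\longrightarrow}\KK(k).$$

\begin{lem}\label{l1}
The morphism $j_1$ is an isomorphism.
\end{lem}

\begin{pf}
Let $F$ be a $1$-stack and $u:X\to F$ a strict cover by a variety. On each connected component of $X$, the weight is a product of inverses of classes of elementary groups pulled back to $X$. By Lemma \ref{lel} the same product defines an element $w_u\in\MM(X)$. If $F$ is itself a variety, (\ref{eweight}) holds in $\MM(F)$. Put
$$\phi(F)=\int_Xw_u\in\MM(k).$$
If $u':X'\to F$ is a second choice, both projections from $X\times_FX'$ are strict covers between varieties. Therefore
$$\int_Xw_u=\int_{X\times_FX'}w_u\,w_{u'}=\int_{X'}w_{u'},$$
and $\phi(F)$ is well defined. Taking disjoint unions and products of covers shows that $\phi$ satisfies the scissor relation and is multiplicative. If $P\to F$ is a torsor under an elementary group $G$, the base change of $u$ is a strict cover of $P$ by a variety. So
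$$\phi(P)=\int_Xw_u\,[P\times_FX]=\int_Xw_u\,[G\times_FX]=\phi(G).$$
Thus $\phi$ is a ring morphism $\KK_1(k)\to\MM(k)$. The cover $X\to BA$ gives $\phi(BA)=\int_X[A]^{-1}=[X;A]$, so $\phi j_1=\mathrm{id}$. Formula (\ref{eweight}) in $\KK_1(F)$ gives $j_1\phi=\mathrm{id}$.
\end{pf}

\begin{lem}\label{l2}
Let $H$ be a band on a $1$-stack $S$, and put $\beta(H)=[BH]\in\KK_1(S)$. Then $\beta(H)$ is invertible, and every $BH$-torsor $P\to S$ has class $\beta(H)$. For bands $H'\subset H$ we have $\beta(H)=\beta(H')\beta(H/H')$.
\end{lem}

\begin{pf}
For the first two claims, Corollary \ref{cdesc} lets us assume that $S$ is an integral scheme, which we may shrink. If $H$ is pure, Lemma \ref{lres}(2) with $n=1$ gives $[P][G]=[Q]=[G']$. The $G$-torsor $G'\to BH$ gives likewise $\beta(H)[G]=[G']$. This proves both claims for pure bands over all $1$-stacks. In general, let $H_1,\dots,H_m$ be the pure quotients of a filtration of $H$. Then $P$ is a tower of $BH_i$-torsors, so $[P]=\prod\beta(H_i)$. This class is invertible and independent of $P$. Finally, $BH\to B(H/H')$ is a $BH'$-torsor, which gives the last claim.
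\end{pf}

\begin{lem}\label{l3}
The morphism $\iota$ is an isomorphism.
\end{lem}

\begin{pf}
For a uniform stack $F$, put
$$c(F)=\prod_{i\geq 2}\beta(\pi_iF)^{(-1)^{i-1}}\in\KK_1(\tau F),\qquad \psi(F)=\int_{\tau F}c(F)\in\KK_1(k).$$
This generalizes the retraction in \cite[\S 3.4]{T}, where $c(F)$ is a power of $\LL$. The expression $\psi(F)$ is additive under stratifications of a uniform stack. By taking common refinements, it extends uniquely to a function on all stacks satisfying (R1).

Let $P\to F$ be a torsor under an elementary group $G$. We may assume that $F$ is uniform. Then $G$ and $P$ descend to $\tau F$. It follows that $P$ is uniform, that $\tau P\to\tau F$ is a $G$-torsor, and that $c(P)$ is the pullback of $c(F)$. So $\psi(P)=\int_{\tau F}c(F)[G]$ does not depend on the torsor. This verifies (R2) and (R4).

Let now $P\to F$ be a $K(H,n)$-torsor with $n\geq 1$. The locally closed substacks of $P$ are the pullbacks of those of $F$. After stratifying $F$, we may thus assume that $F$, $P$ and $K(H,n)$ are uniform. The band $H$ descends to $\tau F$. To verify (R3) it suffices to prove
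\begin{equation}\label{epsi}
\psi(P)=\int_{\tau F}c(F)\,\beta(H)^{(-1)^{n-1}}.
\end{equation}
We have $\pi_iP\simeq\pi_iF$ for $i\neq n,n+1$, and an exact sequence of sheaves of groups on $\tau P$
$$0\to\pi_{n+1}P\to\pi_{n+1}F\stackrel{\partial}{\to}H\to\pi_nP\to\pi_nF\to 1.$$
The morphism $P\to\tau F$ has trivial relative $\pi_0$, so $\partial$ descends to $\tau F$. Its kernel is a band, because the pullback $\pi_{n+1}P$ of this kernel is one. Hence its image $D$ and its cokernel $C=H/D$ are bands on $\tau F$.

If $n\geq 2$, then $\tau P=\tau F$, and Lemma \ref{l2} gives
$$\beta(\pi_{n+1}F)=\beta(\pi_{n+1}P)\beta(D),\qquad \beta(\pi_nP)=\beta(\pi_nF)\beta(C).$$
Since $\beta(D)\beta(C)=\beta(H)$, we obtain (\ref{epsi}).

If $n=1$, the morphism $g:\tau P\to\tau F$ is bijective on $\pi_0$, and surjective on $\pi_1$ with kernel $C$. It is thus a $BC$-torsor, and $g_!1=\beta(C)$ by Lemma \ref{l2}. Moreover $c(P)=g^*(c(F)\beta(D))$. The projection formula gives (\ref{epsi}) again.

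So $\psi$ is defined on $\KK(k)$, and clearly $\psi\iota=\mathrm{id}$. Conversely, let $F$ be uniform. Its Postnikov tower and Lemma \ref{lel} give, in $\KK(\tau F)$,
$$[F]=\prod_{i\geq 2}[K(\pi_iF,i)]=\prod_{i\geq 2}[B\pi_iF]^{(-1)^{i-1}}.$$
Hence $\iota\psi=\mathrm{id}$.
\end{pf}

Lemmas \ref{l1} and \ref{l3} prove Theorem \ref{t1}.

\subsection{Comparison with To\"en's ring}

Let $\KK^*_g(S)$ be the quotient of $\KK^*(S)$ by the relations $[F']=[F]$ for g-equivalences $F'\to F$. Let $\MM^*_g(S)$ be obtained by adding to Definition \ref{dM} the relations $[X';A]=[X;A]$ for g-equivalences of varieties $X'\to X$. The next proposition completes the proof of Theorem \ref{ti}.

\begin{prop}\label{pg}
The morphism $j$ induces an isomorphism $\MM^*_g(k)\simeq\KK^*_g(k)$.
\end{prop}

\begin{pf}
For a variety $S$, identify $\KK^*(S)$ with $\MM^*(S)$, and let $J(S)$ be the kernel of the map to $\MM^*_g(S)$. These ideals are stable under direct image and die in $\KK_g^*$. We must show that $[F']-[F]\in J(S)$ for every g-equivalence $F'\to F$ over $S$. We use induction on an integer $n\geq 0$ such that the fibres of $F'\to F$ are $n$-stacks.

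Let $u:X\to F$ be a cover by a variety. By (\ref{eweight}), $[F']-[F]$ is the direct image of $w_u\cdot([F'\times_FX]-1)$. So we may assume that $F=S$ is a variety, and this settles the case $n=0$.

For $n>0$, take $S$ integral with function field $E$. The space of $\overline{E}$-points of the generic fibre of $F'$ is contractible. By Galois descent this fibre has a point over the perfect closure of $E$, hence over a finite purely inseparable extension. After shrinking, there is therefore a g-equivalence of varieties $Y\to S$ which lifts to $F'$. The lift $Y\to F'$ is a g-equivalence whose fibres are $(n-1)$-stacks. Thus $[F']\equiv[Y]\equiv 1$ modulo $J(S)$.
\end{pf}

If $k$ contains $\QQ$, g-equivalences of varieties are piecewise isomorphisms, so $\KK_g^*(k)=\KK^*(k)$.

\medskip

\begin{pf}[Proof of Theorem \ref{tmult}(1)]
By Corollary \ref{cdesc}, the identity $[F]=[F'\times F_0]$ in $\KK^*(F')$ can be checked after pullback to a variety. There the fibration is trivial on the strata of a stratification. (For $1$-stacks with affine stabilizers this reduction is in \cite[\S 2]{Be}.) In particular, To\"en's relations hold in $\KK_g^*(k)$.

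Conversely, his relations contain (R1), (R2), and (R3) for $H=\Ga$, since the torsors in question are Zariski locally trivial over affine schemes. It remains to deduce from these the relation (R3) for a band $H$ of type $sp$ on a special stack $F$. We work in the relative rings defined by this shorter list.

We may assume that $F$ is uniform. Pullback along $GL_r$-torsors is injective, so by Proposition \ref{pcover} applied to $\tau F$ we may assume that $H$ comes from a variety. After stratifying this variety, Lemma \ref{lres} gives an exact sequence $0\to H\to G\to G'\to 0$ with $G$ and $G'$ split, of dimensions $d$ and $d'$. A $K(H,n)$-torsor $P$ is a $K(G',n-1)$-torsor over the $K(G,n)$-torsor that it induces. Hence $[P]=[K(\Ga,n)]^{d}\,[K(\Ga,n-1)]^{d'}$ in the ring over $F$, independently of $P$.
\end{pf}

\subsection{Connected structure groups}

By a \emph{group stack} over $F$ we mean the loop group $G=F\times_BF$ of a stack $B\to F$ of type $*$, taken at a section which is an epimorphism. It is \emph{connected} if the algebraic groups $\pi_0$ of its fibres are connected. All the groups in (R2)--(R4) are connected group stacks.

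\medskip

\begin{pf}[Proof of Theorem \ref{tmult}(2)]
Let $*\neq sp$ and let $P\to F$ be a $G$-torsor. We show that $[P]=[G]$ in $\KK^*_g(F)$. Formula (\ref{eweight}) holds in $\KK_g^*$, so we may assume that $F$ is an integral scheme $X$. After shrinking, $B$ is a total gerbe, and the sheaves $H_i=\pi_i(G,e)$, $i\geq 0$, are flat group spaces over $X$. Then $P_0=\pi_0P$ is an $H_0$-torsor, and the action identifies $\pi_iP$ with the pullback of $H_i$ for $i\geq 1$. The Postnikov tower gives
$$[P]=[P_0]\prod_{i\geq 1}[K(H_i,i)].$$
We are reduced to the case of a group space $G$ with connected fibres.

Pullback along a g-equivalence $f$ is injective on $\KK^*_g$, since $f_!1=1$. We may therefore spread out any construction made over the perfect closure $E$ of the function field. Over $E$, the group $G_{red}$ is smooth and $P_{red}$ is a torsor under it. This group has a subnormal series whose quotients are copies of $\Ga$, tori, abelian varieties or semisimple groups. Accordingly $P_{red}$ is a tower of torsors under such groups. By Lemma \ref{lel}, it suffices to treat a semisimple group scheme $G$ over a variety. We pass again to the perfect closure $E$ of a function field.

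Let $G^q$ be the quasi-split inner form of $G$ over $E$. The group $\Gamma=G^q\rtimes G^q_{ad}$ acts on the variety $G^q$ by translations and inner automorphisms, and $P$ is the twist of $G^q$ by a $\Gamma$-torsor. The group $\Gamma$ is semisimple and quasi-split. By Steinberg's theorem \cite[Thm.~11.1]{St}, every torsor under such a group over a perfect field is induced from a torsor $Q$ under a subtorus $T$. So there is a $T$-torsor $Q\times G^q\to P$. After spreading out,
$$[T][P]=[Q][G^q]=[T][G^q].$$
As $[T]$ is invertible, $[P]=[G^q]$. The same applies to the trivial torsor.
\end{pf}

\subsection{Numerical invariants}

\textit{Number of rational points:} For $k=\FF_q$, To\"en \cite[Prop.~3.5]{T} defines the rational number
$$\mu_q(F)=\sum_{x\in\pi_0F(k)}\ \prod_{i>0}|\pi_i(F(k),x)|^{(-1)^i}.$$
For a morphism $P\to F$, the long exact homotopy sequence shows that $\mu_q(P)$ is obtained by multiplying the term of $x$ by $\mu_q(P_x)$. The torsors in (R2)--(R4) are trivial over $\FF_q$, by Lang's theorem and the vanishing of $\HH^i(\FF_q,H)$ for $i\geq 2$. So $\mu_q$ factors through $\KK^{tf}_g(k)$. Under Theorem \ref{ti} it becomes $[X;A]\mapsto\sum_{x\in X(k)}|A_x(k)|^{-1}$.

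\medskip

For the next two invariants, let $k$ be a field of characteristic zero, and let $P$ be a torsor under a torus or an abelian scheme $G$ over an integral scheme $X$. Its generic class is killed by an integer $m>0$. After shrinking, $X$ is smooth and there is a morphism
$$\rho:P\to P/G[m]\simeq G.$$
\'Etale locally on $X$, it is multiplication by $m$ followed by a translation.

\medskip

\textit{Motivic Euler characteristic:} Let $\chi_{mot}(X)$ be the class of the motive with compact support of $X$ in $K_0(DM_{gm}(k,\QQ))$. This ring is the Grothendieck ring $K(CMot_\QQ(k))$ of rational Chow motives \cite{Bo}. Multiplication by $m$ on $\Gm^d$ is an isomorphism on rational motives. When $G$ is a torus, \'etale descent shows that the same is true of $\rho$, and duality gives $\chi_{mot}(P)=\chi_{mot}(G)$. Theorem \ref{ti}(2) now yields the following.

\begin{cor}
The invariant $\chi_{mot}$ extends uniquely to a ring morphism $\KK^{af}(k)\to\Sigma^{-1}K(CMot_\QQ(k))$.
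\end{cor}

\textit{Hodge series:} Let $k=\CC$. For a separated scheme $X$ of finite type, let $\widehat{R}(X)$ be the Grothendieck ring of mixed Hodge modules on $X$ \cite{Sa}, completed as the weight tends to $-\infty$. The operations $f^*$, $f_!$ and $\otimes$ do not increase weights and have bounded amplitude, so they pass to the completions. The morphism $\rho$ is an isomorphism on the compactly supported rational cohomology of the fibres. Hence $P$ and $G$ have the same class in $\widehat{R}(X)$. If $\pi:A\to X$ is an abelian scheme of dimension $g$ over a smooth base and $V=R^1\pi_*\QQ$, the class $\sum_i(-1)^i[\Lambda^iV]$ of $A$ has the inverse $\sum_{m\geq 0}[\mathrm{Sym}^m(V^\vee)(g)]$ in $\widehat{R}(X)$. So $[X;A]\mapsto\int_X[A]^{-1}$ respects Definition \ref{dM}. Taking Hodge numbers and applying Theorem \ref{ti}(3), we get:

\begin{cor}
The Hodge polynomial extends to a ring morphism $P_H$ from $\KK^{tf}(\CC)$, and hence from $K(\mathcal{CH}^{tf}(\CC))$, to the completion of $\ZZ[u^{\pm 1},v^{\pm 1}]$ as the total degree tends to $-\infty$. On stacks with affine homotopy groups its values are rational functions, whose denominators are products of $uv$ and of the $(uv)^i-1$.
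\end{cor}

\subsection{Optimality}\label{sopt}

We first check that To\"en's relations alone do not suffice. Over $\FF_p$, count only those points $x$ for which the groups $\pi_i(F,x)(\overline{\FF}_p)$, $i\geq 2$, are $p$-groups. The morphisms occurring in his relations change these groups by $p$-groups at most, so this count is a ring morphism $K(\mathcal{CH}^{tf}(\FF_p))\to\QQ$. It agrees with $\mu_p$ on varieties but vanishes on $K(\Gm,2)$, whereas $\mu_p(K(\Gm,2))=p-1$. Thus $[K(\Gm,2)]$ does not come from any localization of the ring of varieties.

\medskip

\begin{pf}[Proof of Theorem \ref{topt}(1)]
The element $\kappa=\chi(K(\ZZ/2,n))$ is invertible, by the hypothesis applied to $\Spec\CC\to K(\ZZ/2,n+1)$. Let $\Gamma=(\ZZ/2)^{n+1}$, and let $V$ be its regular representation, with coordinates $z_\lambda$ indexed by the characters of $\Gamma$. The form $\sum z_\lambda^2$ is invariant. Let $C\subset V$ and $Q\subset\mathbb{P}(V)$ be the cone and the quadric that it defines.

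All cohomology is taken with coefficients in $\FF_2$, so that $\HH^*(B\Gamma)=\FF_2[x_1,\dots,x_{n+1}]$. The fixed points of $\Gamma$ in $\mathbb{P}(V)$ are the coordinate points, and none lies on $Q$. By Borel's localization theorem, some non-zero homogeneous $\theta\in\HH^*(B\Gamma)$ dies in $\HH^*_\Gamma(Q)$. The Godeaux--Serre construction \cite[Prop.~6.6]{AH} gives a $\Gamma$-torsor $Y\to S$, with $S$ smooth, projective and connected, such that $\theta$ is non-zero in $\HH^*(S)$. Put $C_S=(Y\times C)/\Gamma$ and $Q_S=(Y\times Q)/\Gamma$, and consider
$$\delta=[C_S]-[C][S]=(\LL-1)([Q_S]-[Q][S]).$$

\emph{The element $\delta$ is non-zero in $\Sigma^{-1}K_0(\VV(\CC))$.} We detect it by torsion in cohomology, as Ekedahl does for $PGL_r$-torsors in \cite{E}. By Bittner's presentation \cite{Bi}, the mod $2$ Poincar\'e polynomial of smooth projective varieties defines a ring morphism $\Sigma^{-1}K_0(\VV(\CC))\to\QQ(t)$. Every finite $\FF_2[\Gamma]$-module is an iterated extension of trivial ones. So the $E_2$ page of the Leray spectral sequence of $Q_S\to S$ has total dimension at most $\dim\HH^*(S)\cdot\dim\HH^*(Q)$. The sequence does not degenerate, because $\theta$ dies on $Q_S$. Hence $\dim\HH^*(Q_S)<\dim\HH^*(S)\cdot\dim\HH^*(Q)$, and $\delta\neq 0$.

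\emph{We have $\chi(\delta)=0$.} Let $P\to S$ be the $K(\ZZ/2,n)$-torsor of class $x_1\cdots x_{n+1}$. We claim that $C_S\times_SP\to P$ is a Zariski locally trivial fibration with fibre the affine scheme $C$. Granting this, To\"en's relation and the hypothesis give
$$\chi(C_S)\kappa=\chi(C_S\times_SP)=\chi(C)\chi(P)=\chi(C)\chi(S)\kappa,$$
so that $\chi(\delta)=0$.

By finite presentation, it suffices to check the claim on a morphism $\Spec R\to P$, with $R$ local and essentially of finite type over $\CC$. Over $R$, the torsor $Y$ is obtained by extracting square roots of units $a_1,\dots,a_{n+1}$. The cone $C_S$ is then that of the Pfister form $\bigotimes_i\langle 1,a_i\rangle$, and the symbol $(a_1)\cdots(a_{n+1})$ vanishes in $\HH^{n+1}_{et}(R)$. We must show that this form is hyperbolic.

We use Hoobler's reduction to the smooth case \cite{H}. Write $R=R_0/\mathfrak{a}$ with $R_0$ a local ring of an affine space, and lift the $a_i$ to $R_0$. By Gabber's theorem \cite{G}, the henselization of $R_0$ along $\mathfrak{a}$ has the same \'etale cohomology as $R$. So the symbol vanishes on a local ring $R_1$, essentially \'etale over $R_0$, through which $R_0\to R$ factors. By the Milnor conjecture \cite{V} and the Arason--Pfister Hauptsatz, a Pfister form over a field is hyperbolic when its symbol vanishes. This applies to the fraction field of $R_1$. The Witt group of an essentially smooth local $\CC$-algebra injects into that of its fraction field \cite{O}. By Witt cancellation the form is therefore hyperbolic over $R_1$, and hence over $R$.
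\end{pf}

\begin{pf}[Proof of Theorem \ref{topt}(2)]
The stack $\mathcal{M}_1$ of genus one curves is the classifying stack of the universal elliptic curve over $\mathcal{M}_{1,1}$. For each power $q$ of $p$, counting $\FF_q$-points is a ring morphism $\mu_q$ on both rings in the statement, and
$$\mu_q(\mathcal{M}_1)=\sum_{N\in W}\frac{h(N)}{N},\qquad W=\{N\in\ZZ:|N-q-1|\leq 2\sqrt q\}.$$
Here $h(N)$ is the number of elliptic curves over $\FF_q$ with $N$ points, each weighted by $1/|\mathrm{Aut}|$. We have $12h(N)\in\ZZ$ and $\sum h(N)=q$. Moreover $h(N)>0$ for every $N\in W$ with $N\not\equiv 1\pmod p$ \cite[Thm.~4.1]{W}.

Let $W'=\{N\in W:0<h(N)\leq 5\sqrt q\}$. At most $\sqrt q/5$ integers $N$ have $h(N)>5\sqrt q$. Since $p\geq 5$,
$$|W'|\geq \tfrac{16}{5}\sqrt q-\tfrac15\sqrt q-O(1)=3\sqrt q-O(1).$$
Let $\Delta$ be the part of $\prod_{N\in W'}N$ supported on the primes $\ell>60\sqrt q$. A prime $\ell$ dividing $\Delta$ divides exactly one $N\in W$, and for this $N$ it does not divide $12h(N)$. Hence $\Delta$ divides the denominator of $\mu_q(\mathcal{M}_1)$.

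The exponent of any prime $\ell$ in $\prod_{N\in W}N$ is at most $|W|/(\ell-1)+\log(4q)/\log\ell$. By the estimates of Mertens and Chebyshev, the primes $\ell\leq 60\sqrt q$ thus contribute at most $2\sqrt q\log q+O(\sqrt q)$ to the logarithm of this product. It follows that
$$\log\Delta\geq\sqrt q\log q-O(\sqrt q).$$

Suppose that $b\,[\mathcal{M}_1]=a$, with $a$ and $b$ coming from $K_0(\VV(\FF_p))$. Then $\mu_q(b)$ is an integer divisible by $\Delta$ and bounded by a polynomial in $q$. So $\mu_q(b)=0$ for large $q$, and $b$ is not invertible.
\end{pf}

\end{document}
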